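\documentclass[11pt,a4paper,english,aps]{revtex4}
\usepackage{amssymb,amsmath,hyperref}

\begin{document}

\title{Coleman-Weinberg mechanism at arbitrary coupling in three-dimensional supersymmetric Chern-Simons-matter models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dynamical breaking of gauge and superconformal symmetry in the ${\cal N}=1$ Chern-Simons-matter model to all orders in the gauge and quartic couplings, at the first nontrivial order in $1/N$. Both the Abelian model with $N$ flavors and the $U(N)$ model with one fundamental superfield are treated. In each case we obtain in closed form the beta function, the effective superpotential, and the ratio of the Higgs and vector masses. A Coleman-Weinberg vacuum exists at every value of the gauge coupling. For the $U(N)$ model we identify the renormalization group trajectories that generate a mass, and we show that there are exactly six fixed points, three of them stable, as conjectured by Aharony and Sharon. We also describe how the broken vacuum disappears at the ${\cal N}=2$ point.
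\end{abstract}

\maketitle

\section{Introduction}

A classically scale invariant gauge theory can acquire a mass scale, and lose its gauge symmetry, through radiative corrections alone. This is the Coleman-Weinberg (CW) mechanism~\cite{CW}. In three dimensions the logarithms that drive it first appear at two loops~\cite{Tan,Dias}.

For the ${\cal N}=1$ supersymmetric Chern-Simons-matter (SCSM) model, Ferrari et al.~\cite{Ferrari} found a supersymmetric CW vacuum at two loops, and no perturbative one in the ${\cal N}=2$ case. Their analysis was extended to the full two-loop potential~\cite{Gallegos}, to the two-loop graphs of the model with many flavors~\cite{Lehum}, and to the leading logarithms~\cite{Quinto} generated by the two-loop beta function~\cite{Avdeev}. A non-Abelian version was studied at lowest order in the gauge coupling~\cite{Queiruga}. All these calculations are truncated in the gauge coupling.

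The non-Abelian model can be solved at any gauge coupling when $N=\infty$~\cite{Giombi,Inbasekar,Dey,Correlators}. In that limit the quartic coupling does not run. A mass then appears only at tuned couplings, along a flat direction, as in the ungauged models of~\cite{BMB,BHM}. The CW mechanism is an effect of order $1/N$, controlled by the beta function. Aharony and Sharon~\cite{AS} computed this function at zero gauge coupling, proved that it has at most six zeros, and conjectured that it has exactly six at every 't Hooft coupling. They left the general calculation open because it involves an unknown planar four-point function. To our knowledge it has remained open.

In this work we sum all loop orders at order $1/N$, for the two $N$-component extensions of the model of~\cite{Ferrari}. The beta functions are Eqs.~(\ref{betaA}) and (\ref{betaB}). They fix the effective superpotential (\ref{WCW}) and the mass ratios (\ref{ratioA}) and (\ref{ratioB}), and they establish the conjecture of~\cite{AS}.

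We take from~\cite{AJM,AS} the expansion around a reference theory by means of an auxiliary field, and from~\cite{Giombi,Inbasekar} the light-cone gauge. The relation between a light scalar mass and the beta function on a flat direction is also familiar~\cite{GW,Omid}. The new step is to reduce the problem to a few operator product coefficients of the ${\cal N}=2$ theory, and to obtain them from the planar equations with a position-dependent mass.

Section~\ref{models} defines the models and derives the general formulas. Sections~\ref{abelian} and \ref{nonabelian} treat the Abelian and $U(N)$ models, Sec.~\ref{N2} the vicinity of the ${\cal N}=2$ point, and Sec.~\ref{final} contains our conclusions. The planar calculation is given in the appendices.

\section{The supersymmetric D=(2+1) Chern-Simons-matter models at large $N$}\label{models}

We consider the action
\begin{equation}\label{action}
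S=S_{CS}+\int d^3x\,d^2\theta\Big\{-\frac12\overline{\nabla^\alpha\Phi}\,\nabla_\alpha\Phi+\frac{\pi\omega}{\kappa}J^2\Big\},\qquad J=\bar\Phi_i\Phi^i ,\quad i=1,\dots,N,
\end{equation}
where $S_{CS}$ is the ${\cal N}=1$ Chern-Simons action at level $\kappa>0$. The gauge group is either $U(1)$, with $i$ a flavor index, or $U(N)$, with $i$ a color index. For $N=1$ both are, up to parity, the model of~\cite{Ferrari}, with $e^2=8\pi/\kappa$ and quartic coupling $-\omega e^2/8$. Supersymmetry is enhanced to ${\cal N}=2$ at $\omega=1$~\cite{Lee}.

We use dimensional reduction~\cite{Siegel}, so power divergences are dropped. We take $N$ large at fixed $\omega$ and $\lambda=N/\kappa$. In the Abelian model $\lambda$ is any positive number, and in the $U(N)$ model $0<\lambda<1$.

At Euclidean momentum $p$, a supersymmetric two-point kernel has the form ${\cal K}_0(p)+{\cal K}_1(p)D^2$, with $(D^2)^2=-p^2$. We represent it by a complex function, replacing $D^2$ by $z=ip$. A real superfield with quadratic action $\frac12X{\cal K}X$ has propagator $-1/{\cal K}$, and closing a loop selects the coefficient of $D^2$. Its one-loop contribution to the K\"ahlerian effective superpotential $W$ is therefore
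\begin{equation}\label{oneloop}
-\frac12\int\frac{d^3p}{(2\pi)^3}\frac{{\rm Im}\ln{\cal K}}{p}=-\frac1{4\pi^2}\int_0^\infty dp\,p\;{\rm Im}\ln{\cal K}.
\end{equation}
For ${\cal K}=z+m$ this gives the usual $-m|m|/16\pi$.

We introduce an auxiliary superfield $s$ only for the part of the interaction that breaks ${\cal N}=2$ supersymmetry:
\begin{equation}\label{HS}
\frac{\pi\omega}{\kappa}J^2\;\longrightarrow\;\frac{\pi}{\kappa}J^2+sJ-\frac{s^2}{4\delta},\qquad \delta=\frac{\pi(\omega-1)}{\kappa}.
\end{equation}
Its field equation is $s=2\delta J$. Integrating out the matter and gauge superfields gives the generating functional of $J$ in the ${\cal N}=2$ theory. Both this functional and $1/\delta$ are of order $N$, so the loop expansion in $s$ is the $1/N$ expansion. For constant $s$,
\begin{equation}\label{Weff}
W(s)=W_2(s)-\frac{s^2}{4\delta}-\frac1{4\pi^2}\int_0^\infty dp\,p\;{\rm Im}\ln\big[1-2\delta\,G(z)\big]+{\cal O}(1/N).
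\end{equation}
Here $W_2$ is the effective superpotential of the ${\cal N}=2$ theory with source $s$, including its ${\cal O}(N^0)$ part. The function $G=\delta\langle J\rangle/\delta s$ is the leading-order two-point function of that theory.

The term $W_2$ contains the nonplanar graphs, but it has no logarithm. Indeed, the ${\cal N}=2$ theory is exactly conformal~\cite{GY}. In it, $J$ is the lowest component of a conserved current multiplet, so it has no anomalous dimension, and $s$ belongs to a background vector multiplet. The only remaining counterterm, $s^2$, is part of a background Chern-Simons term. A logarithmic divergence there would put a parity-odd $\ln p$ in the two-point function of a conserved current, which conformal invariance forbids~\cite{Closset}. Hence $W_2$ is a constant times $s^2$ on each branch of vacua.

All the running thus comes from the integral in Eq.~(\ref{Weff}). Its large-$p$ behavior follows from the operator product expansion (OPE) of $J\times J$, in which we need operators up to dimension two. The current multiplets of dimensions $3/2$ and $2$ are odd under charge conjugation and do not appear. After using the matter field equations, we are left with $1$, $s$, $J$, $s^2$, $sJ$, $J^2$, and derivatives of $s$ and $J$, which integrate to zero. Expectation values factorize at large $N$, and we write $J$ for $\langle J\rangle$. Define the quadratic form $Q$ by
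\begin{equation}\label{Q}
{\rm Im}\ln[1-2\delta G]=\dots+\frac{Q(s,J)}{p^2}+\dots .
\end{equation}
The modes with $\mu<p<\Lambda$ add $-(Q/4\pi^2)\ln(\Lambda/\mu)$ to Eq.~(\ref{HS}). To first order in this term, eliminating $s$ amounts to setting $s=2\delta J$ in it, and the result is a shift of $\delta$. Therefore
\begin{equation}\label{master}
\beta_\delta\equiv\mu\frac{d\delta}{d\mu}=\frac{\pi}{\kappa}\beta_\omega=\frac{Q(2\delta,1)}{4\pi^2},\qquad
\gamma_J=\frac{\partial_sQ(2\delta,1)}{4\pi^2}.
\end{equation}
The formula for the anomalous dimension of $J$ follows by adding a term $m_0J$, so that $s=m_0+2\delta J$, and collecting the terms linear in $m_0$.

We now turn to the vacua. As explained in~\cite{Ferrari}, a stationary point of $W$ is a supersymmetric vacuum of zero energy. The origin is always one. At leading order $W\propto s^2$ on each branch. A vacuum with $s\neq0$ thus requires the running coupling at the scale $|s|$ to be within ${\cal O}(1/N)$ of the value $\omega_*$ at which that branch is flat.

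At $\omega_*$ the relation $s=2\delta J$ holds along the whole branch. By dimensional analysis, the finite part of the integral in Eq.~(\ref{Weff}) is a constant times $s^2$. For $\omega(\mu)-\omega_*={\cal O}(1/N)$ we then have
\begin{eqnarray}\label{WCW}
W&=&\frac{\pi}{\kappa}J^2\Big[\omega(\mu)-\omega_*+\frac{\rm const}{N}+\beta_\omega(\omega_*)\ln\frac{|s|}{\mu}\Big]\nonumber\\
&=&\frac{\pi}{\kappa}\,\beta_\omega(\omega_*)\,J^2\Big[\ln\frac{|s|}{s_*}-\frac12\Big].
\end{eqnarray}
The second line holds if $\beta_\omega(\omega_*)\neq0$, and trades $\omega(\mu)$ for a scale $s_*$. In that case the trajectory through $\omega_*$ has exactly one nontrivial vacuum on the branch, at $|s|=s_*$.

In this vacuum $W''=\beta_\delta/2\delta^2$. Writing $G(z)=G(0)+Zz+\dots$, the kernel of $s$ at small momentum is $W''+Zz$. The radial multiplet therefore has the pole mass
\begin{equation}\label{MH}
M_H=\frac{|\beta_\delta|}{2\delta^2Z},
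\end{equation}
with relative corrections that vanish as $N\to\infty$. Since $s$ and $J$ are gauge invariant, none of these formulas depends on the gauge.

\section{The Abelian model}\label{abelian}

At leading order the matter superfields have mass $m=s+2\pi J/\kappa$ and may have an expectation value $\phi$, with
\begin{equation}\label{gapA}
m\phi=0,\qquad J=|\phi|^2-\frac{N|m|}{4\pi}.
\end{equation}
Charge conjugation forbids mixing of $J$ with the gauge superfield. Thus $G$ is a chain built with the vertex $\pi J^2/\kappa$, whose links are the matter bubble and the exchange of the radial mode:
\begin{equation}\label{GA}
G=\frac{\kappa}{2\pi}\frac{H}{1-H},\qquad
H=\frac{2\pi}{\kappa}\Big[\frac{N(z-2m)}{4\pi p}\arctan\frac{p}{2|m|}-\frac{2|\phi|^2}{z}\Big].
\end{equation}
It follows that $1-2\delta G=(1-\omega H)/(1-H)$. Using Eq.~(\ref{gapA}), at large $p$ we have
\begin{equation}\label{HA}
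H=\Big(1-\frac{2m}{z}\Big)(in-y)+{\cal O}(p^{-3}),\qquad y=\frac{4\pi J}{\kappa z},\qquad n=\frac{\pi\lambda}{4}=\frac{Ne^2}{32}.
\end{equation}
This holds on the three branches $m>0$, $m<0$ and $\phi\neq0$. They have different ratios $J:m$, so they determine the quadratic terms of the OPE uniquely.

For $s=2\delta J$ we have $2m/z=\omega y$, and so $H=in-(1+i\omega n)y+\omega y^2$. For real $g$, the coefficient of $y^2$ in $\ln(1-gH)$ has imaginary part
\begin{equation}
-{\rm Im}\Big[\frac{g\omega}{1-ign}+\frac{g^2(1+i\omega n)^2}{2(1-ign)^2}\Big]=-\frac{ng^2(2\omega+g-g\omega^2n^2)}{(1+g^2n^2)^2}.
\end{equation}
We subtract the value at $g=1$ from the value at $g=\omega$, and use $y^2=-16\pi^2J^2/\kappa^2p^2$. Equation~(\ref{master}) then gives
\begin{equation}\label{betaA}
\boxed{\;\beta_\omega=\frac{N}{\kappa^2}\left[\frac{\omega^3(3-n^2\omega^2)}{(1+n^2\omega^2)^2}-\frac{1+2\omega-n^2\omega^2}{(1+n^2)^2}\right]}
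\end{equation}
up to ${\cal O}(1/N^2)$.

Two limits are known. For $n\to0$ the bracket becomes $3\omega^3-2\omega-1$. Up to overall normalization, this is the polynomial multiplying $N$ in the two-loop result of~\cite{Avdeev}, as quoted in Eq.~(8) of~\cite{Quinto}. For $n\to0$ at fixed $\tilde\omega=\pi\lambda\omega$ the gauge field decouples, and we recover Eq.~(3.15) of~\cite{AS}, including its normalization:
\begin{equation}\label{ungauged}
\beta_{\tilde\omega}=\frac{16\,\tilde\omega^3(48-\tilde\omega^2)}{\pi^2N(16+\tilde\omega^2)^2}.
\end{equation}

On the Higgs branch $m=0$, so $s=-2\pi J/\kappa$ and $\omega_*=0$. There
\begin{equation}
\beta_\omega(0)=-\frac{N}{\kappa^2(1+n^2)^2},
\end{equation}
which never vanishes. The gauge symmetry is therefore broken dynamically for every value of $Ne^2$, and Eq.~(\ref{WCW}) becomes
\begin{equation}\label{WA}
W=-\frac{\pi N}{\kappa^3(1+n^2)^2}\,J^2\Big[\ln\frac{J}{J_*}-\frac12\Big].
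\end{equation}
The factor $(1+n^2)^{-2}$ sums the graphs beyond two loops, which are of the same order in $1/N$ as the two-loop ones.

To find the masses, set $M_0=4\pi J_*/\kappa$. On this branch
\begin{equation}\label{GHiggs}
G=\frac{\kappa}{2\pi}\Big[-1+\frac{z}{M_0+(1-in)z}\Big].
\end{equation}
Hence $Z=\kappa/2\pi M_0$, and Eq.~(\ref{MH}) gives $M_H=|\beta_\omega(0)|M_0$.

At leading order the gauge propagator depends on $\omega$ only through $m$ and $\phi$. In the ${\cal N}=2$ theory the field strength lies in the multiplet of $J$, so the pole of this propagator is the pole of Eq.~(\ref{GHiggs}). It is complex, because the vector multiplet decays into the $N-1$ Goldstone multiplets. Its modulus $M_A=M_0/\sqrt{1+n^2}$ reduces to the tree-level vector mass at small $n$. We obtain
\begin{equation}\label{ratioA}
\boxed{\;\frac{M_H}{M_A}=\frac{16}{\pi^2N}\,\frac{n^2}{(1+n^2)^{3/2}}\;}
\end{equation}
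The growth $M_H/M_A\propto e^4$ found at two loops stops at $n^2=2$. At any coupling the ratio is at most $32/(3\sqrt3\,\pi^2N)\approx0.62/N$.

\section{The $U(N)$ model}\label{nonabelian}

Now $G$ contains all planar gauge interactions. It is convenient to define
\begin{equation}
G=\frac{\kappa}{8\pi}(F-1),\qquad j=\frac{8\pi J}{\kappa},\qquad q=e^{i\pi\lambda},\qquad v=\frac{\omega+3}{\omega-1}.
\end{equation}
Then $\delta=4\pi/[\kappa(v-1)]$ and $1-2\delta G=(v-F)/(v-1)$. The couplings form a circle~\cite{AS}, on which $v=\infty$ is the ${\cal N}=2$ point and $v=1$ is $\omega=\infty$.

We derive two results in Appendix~\ref{planar}. First, in the vacuum with constant $s$ and unbroken gauge group,
\begin{equation}\label{Fexact}
j=-2\lambda|s|,\qquad F=\frac{2s}{z}+\Big(1-\frac{2s}{z}\Big)\exp\Big[2i\lambda\arctan\frac{p}{2|s|}\Big].
\end{equation}
This does not yet determine $Q$, since $j^2=4\lambda^2s^2$ for both signs of $s$, and the operators $J^2$ and $s^2$ cannot be told apart. A position-dependent $s$ separates them, and gives the second result, the OPE
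\begin{equation}\label{FOPE}
F=\frac{2s}{z}+\Big(1-\frac{2s}{z}\Big)\,q\,e^{-2j/z}+{\cal O}(p^{-3})+\mbox{derivative terms}.
\end{equation}

In terms of $u=2s/z$ and $w=1+j/s$, Eq.~(\ref{FOPE}) reads
\begin{equation}
F=q+(1-wq)\,u+\tfrac12q(w^2-1)\,u^2+\dots .
\end{equation}
Let $c=\cos\pi\lambda$ and $\Delta(v)=|q-v|^2=v^2-2cv+1$. We have
\begin{equation}
{\rm Im}\frac{q}{q-v}=-\frac{v\sin\pi\lambda}{\Delta},\qquad
\frac{1-wq}{q-v}=\frac{(1+vw)c-v-w+i(vw-1)\sin\pi\lambda}{\Delta}.
\end{equation}
Expanding $\ln(F-v)$ and using $u^2=-4s^2/p^2$, we find
\begin{eqnarray}\label{QB}
Q&=&-2s^2\,{\rm Im}\Big[\frac{q(w^2-1)}{q-v}-\frac{(1-wq)^2}{(q-v)^2}\Big]\nonumber\\
&=&2s^2\sin\pi\lambda\;\frac{(v^2-1)(vw^2-2w-v+2c)}{\Delta^2}.
\end{eqnarray}
The condition $s=2\delta J$ is $w=v$, and $\beta_\delta=-\kappa\delta^2\beta_v/4\pi$. Equation~(\ref{master}) therefore gives, up to ${\cal O}(1/N^2)$,
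\begin{equation}\label{betaB}
\boxed{\;\beta_v=\frac{8\lambda\sin\pi\lambda}{\pi N}\;\frac{(1-v^2)\,(v^3-3v+2\cos\pi\lambda)}{(v^2-2v\cos\pi\lambda+1)^2}\;}
\end{equation}
and
\begin{equation}\label{gammaB}
\gamma_J=\frac{8\lambda\sin\pi\lambda}{\pi N}\;\frac{(v+1)(v^2-2v-1+2\cos\pi\lambda)}{(v^2-2v\cos\pi\lambda+1)^2}.
\end{equation}

These expressions pass two checks. For $\lambda\to0$ at fixed $\tilde\omega$ we have $v-1\simeq4\pi\lambda/\tilde\omega$. Then Eq.~(\ref{betaB}) reduces to Eq.~(\ref{ungauged}), and Eq.~(\ref{gammaB}) reduces to $16\tilde\omega^2(16-\tilde\omega^2)/[\pi^2N(16+\tilde\omega^2)^2]$, which is Eq.~(3.30) of~\cite{AS}. Next, the strong-weak duality of the model acts as $\kappa\to-\kappa$, $\lambda\to\lambda-1$, $\omega\to(3-\omega)/(1+\omega)$~\cite{AS,Dey}, so that $v\to-v$. Under it Eq.~(\ref{betaB}) changes sign, as it must, although the duality was not used in the derivation.

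The fixed points can now be listed. The substitution $v=2\cos\varphi$ turns the cubic into $2\cos3\varphi+2\cos\pi\lambda$, so its roots are
\begin{equation}\label{roots}
v_-=-2\cos\frac{\pi\lambda}{3},\qquad v_0=2\cos\frac{\pi(1+\lambda)}{3},\qquad v_+=2\cos\frac{\pi(1-\lambda)}{3}.
\end{equation}
For every $0<\lambda<1$ they satisfy $v_-<-1<v_0<1<v_+$. Near $v=\infty$ the coordinate $1/v$ obeys
\begin{equation}\label{nearN2}
\beta_{1/v}\simeq\frac{8\lambda\sin\pi\lambda}{\pi N}\,\frac1v .
\end{equation}
Thus there are exactly six zeros on the circle. All are simple, so their stability alternates. The points $v=\infty,-1,1$, that is $\omega=1,-1,\infty$, are infrared stable, and the three points (\ref{roots}) are unstable. This is the structure conjectured in~\cite{AS}.

To locate the CW vacua we need the branches of the ${\cal N}=2$ theory with mass $s$. For $s>0$ it has a single vacuum, with unbroken gauge group. For $s<0$ it has one unbroken vacuum and one Higgs vacuum, in which $U(N)\to U(N-1)$~\cite{Dey}. In the unbroken vacua, Eq.~(\ref{Fexact}) gives
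\begin{equation}\label{Fsmall}
F=w+\frac{1-w^2}{4s}\,z+{\cal O}(z^2),
\end{equation}
with $w=1-2\lambda\,{\rm sgn}\,s$.

For the Higgs vacuum, and only here, we use the self-duality of the ${\cal N}=2$ theory~\cite{BCC,Dey}. At large $N$ it identifies the theories with parameters $(\kappa,\lambda,s)$ and $(-\kappa,\lambda-1,-s)$, up to a local term in $s^2$, and it exchanges the two vacua with $s<0$. The local term is fixed by the case $s>0$. There, Eq.~(\ref{Fexact}) and the identity $e^{2i\arctan(p/2s)}=(2s+z)/(2s-z)$ show that the duality acts as $F\to-F$. In the Higgs vacuum $F$ is therefore minus the function (\ref{Fexact}) of the dual theory. It again has the form (\ref{Fsmall}), now with $w=2\lambda-3$.

This value can be checked directly. The tree-level term $-\kappa s^2/4\pi$ and the one-loop term $Ns^2/8\pi$ of the massive vector multiplets add up to $W_2=\kappa(w-1)s^2/16\pi$, with $w=2\lambda-3$.

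A branch is flat when $v=w$. The three flat values are
\begin{equation}
w_H=2\lambda-3,\qquad w_0=1-2\lambda,\qquad w_+=1+2\lambda,
\end{equation}
and we must compare them with the fixed points. The function $3-2\lambda-2\cos(\pi\lambda/3)$ vanishes at $\lambda=1$, and its derivative on $[0,1]$ is at most $-2+\pi/\sqrt3<0$. Hence $w_H<v_-$. Replacing $\lambda$ by $1-\lambda$ gives $w_+>v_+$. Finally $v_0=2\sin(\pi w_0/6)$, so by concavity $w_0$ lies strictly between $0$ and $v_0$, unless $\lambda=1/2$.

Each of the six arcs between consecutive fixed points is one renormalization group trajectory. By Eq.~(\ref{WCW}), their nontrivial supersymmetric vacua are as follows.
\begin{enumerate}
\item The trajectory $v<v_-$ has one CW vacuum, which breaks $U(N)$ to $U(N-1)$. In terms of $\omega$, this trajectory is the interval
\begin{equation}\label{interval}
-\frac{3-2\cos(\pi\lambda/3)}{1+2\cos(\pi\lambda/3)}<\omega<1 .
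\end{equation}
The vacuum lies at the scale where $\omega=-\lambda/(2-\lambda)$.
\item The trajectory $v>v_+$ has one massive vacuum with unbroken gauge group.
\item So does the trajectory $-1<v<v_0$ if $\lambda<1/2$, or the trajectory $v_0<v<1$ if $\lambda>1/2$.
\item For $\lambda\ne1/2$, the other three trajectories have none.
\end{enumerate}
At $\lambda=1/2$ the value $w_0$ coincides with the self-dual fixed point $\omega=-3$, and that flat direction is not lifted at this order.

Equation~(\ref{Fsmall}) gives $Z=\kappa(1-w^2)/32\pi s$, which is positive on all three branches. By Eq.~(\ref{MH}), the light multiplet in each of these vacua has mass
\begin{equation}
\frac{M_H}{s_*}=\frac{4|\beta_v(w)|}{|1-w^2|}=\frac{32\lambda\sin\pi\lambda}{\pi N}\,\frac{|w^3-3w+2\cos\pi\lambda|}{\Delta(w)^2}.
\end{equation}
Here $s_*$ is the mass of the charged multiplets. These are the matter multiplets in the unbroken vacua, and their duals, the massive vector multiplets, in the Higgs vacuum. In the latter case $M_A=s_*$, and
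\begin{equation}\label{ratioB}
\boxed{\;\frac{M_H}{M_A}=\frac{32\lambda\sin\pi\lambda}{\pi N}\;\frac{b^3-3b-2\cos\pi\lambda}{(b^2+2b\cos\pi\lambda+1)^2},\qquad b=3-2\lambda\;}
\end{equation}
The ratio tends to $2\lambda^2/N$ at weak coupling, and equals $32/(25\pi N)$ at $\lambda=1/2$.

\section{Extended SUSY point}\label{N2}

At $\omega=1$ the coupling does not run~\cite{GY}, so there is no dimensional transmutation at any gauge coupling. We used this fact as an input. Our results describe the neighborhood of this point. From Eqs.~(\ref{nearN2}) and (\ref{betaA}), the anomalous dimension of the operator $J^2$ that breaks ${\cal N}=2$ to ${\cal N}=1$ is
\begin{equation}
\beta_\omega'(1)=\frac{8\lambda\sin\pi\lambda}{\pi N}\quad\mbox{for }U(N),\qquad
\beta_\omega'(1)=\frac{16n^2(1-n^2)(7-n^2)}{\pi^2N(1+n^2)^3}\quad\mbox{for }U(1).
\end{equation}

In the $U(N)$ model the ${\cal N}=2$ point is the infrared end of the trajectory (\ref{interval}). The Higgs vacuum thus exists for $\omega(\mu)$ arbitrarily close to $1$ from below. Integrating the flow, its scale behaves as
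\begin{equation}
\ln\frac{s_*}{\mu}\simeq\frac{\pi N}{8\lambda\sin\pi\lambda}\,\ln\frac1{1-\omega(\mu)},\qquad\omega(\mu)\to1^- .
\end{equation}
The broken vacuum disappears in the ${\cal N}=2$ limit by moving to infinity in field space.

In the Abelian model the ${\cal N}=2$ point is infrared stable at weak coupling, but it is unstable for $1<n^2<7$. This change is not visible at two loops.

\section{Concluding remarks}\label{final}

We have shown that the CW vacuum of the ${\cal N}=1$ SCSM model persists at every gauge coupling in both large $N$ extensions, and we have computed the gauge independent ratio of the generated masses. The same calculation gives the full $1/N$ beta functions, and with them the six fixed points of the $U(N)$ model.

The results are exact in the couplings but of leading order in $1/N$. They do not control the strongly coupled model with a single matter superfield. The beta functions and the Abelian results use no duality, whereas the all-orders treatment of the $U(N)$ Higgs vacuum uses the ${\cal N}=2$ self-duality. A natural next step is to apply the method of Appendix~\ref{planar} to the $U(N)$ model with several flavors, which has two quartic couplings~\cite{AS}.

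\appendix

\section{Superspace in the light-cone gauge}\label{lightcone}

We keep the coordinate $x=x_3$ and Fourier transform in the other two, with $k_\pm=k_1\pm ik_2$ and $t=k_+k_-$. A prime or $\partial$ denotes $d/dx$. After a rescaling, the spinor derivatives $D_-$ and $D_+$ are
\begin{equation}
d=\partial_\theta+\theta k_-+\tilde\theta\,\partial,\qquad \tilde d=\partial_{\tilde\theta}+\tilde\theta k_++\theta\,\partial .
\end{equation}
They satisfy
\begin{equation}\label{algebra}
d^2=k_-,\quad\{d,\tilde d\}=2\partial,\quad D^2=d\tilde d-\partial,\quad (D^2)^2=\partial^2-t,\quad dD^2=-D^2d=k_-\tilde d-\partial d .
\end{equation}
Any operator ${\cal O}$ can be expanded in $1,d,\tilde d,D^2$, placed on the right. Its kernel at coincident $\theta$'s is the coefficient of $D^2$. We write ${\cal O}|$ for this coefficient at coincident $x$.

In the supersymmetric light-cone gauge~\cite{Inbasekar} only one component of the gauge superfield remains. Its action is quadratic, with kernel proportional to $k_-$. It couples linearly to $X-Y$, where $X^i{}_j=(d\Phi^i)\bar\Phi_j$ and $Y^i{}_j=\Phi^i\,d\bar\Phi_j$. Integrating it out gives $\eta\,{\rm Tr}\,(X-Y)k_-^{-1}(X-Y)$ for some constant $\eta$.

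Since $X+Y=d(\Phi\bar\Phi)$, an integration by parts gives ${\rm Tr}\,(X+Y)k_-^{-1}(X+Y)=-J^2$. The total interaction at $\omega=1$ is therefore
\begin{equation}
2\eta\,{\rm Tr}\big(Xk_-^{-1}X+Yk_-^{-1}Y\big)+\Big(\eta+\frac\pi\kappa\Big)J^2 .
\end{equation}
We can fix $\eta$ independently of spinor conventions. As shown below, the first term does not shift a constant mass, while the second shifts it by $2(\eta+\pi/\kappa)\langle J\rangle$. The planar mass is known not to be renormalized at $\omega=1$~\cite{Inbasekar}. Hence $\eta=-\pi/\kappa$, and the interaction is
\begin{equation}\label{Wint}
-\frac{2\pi}{\kappa}{\rm Tr}\big(Xk_-^{-1}X+Yk_-^{-1}Y\big).
\end{equation}

\section{Planar calculations}\label{planar}

\subsection{Gap equation with a position-dependent mass}

Write the planar propagator as ${\cal G}=-(D^2+V)^{-1}$. Contracting one color index in Eq.~(\ref{Wint}) gives $V=s+\alpha\,d+d\,\tilde\alpha$, where
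\begin{equation}\label{SD}
\alpha(l)=-4\pi\lambda\int\frac{d^2k}{(2\pi)^2}\frac{(d\,{\cal G})|}{l_--k_-},\qquad
\tilde\alpha(l)=-4\pi\lambda\int\frac{d^2k}{(2\pi)^2}\frac{({\cal G}\,d)|}{l_--k_-}.
\end{equation}

Let $s$ be an arbitrary function of $x-\theta\tilde\theta$. Any such function $a$ obeys $[d,a]=0$ and $[\tilde d,a]=2\theta a'$, and $D^2$ acts on it as $\partial$. We show that Eq.~(\ref{SD}) is solved by a multiplication operator $V=a(t,x-\theta\tilde\theta)$. From Eq.~(\ref{algebra}),
\begin{equation}
-(D^2-a)(D^2+a)=-\partial^2+t+a^2-a'+2a'\,\theta d .
\end{equation}
The operator $\theta d$ is a projector that commutes with $a$ and $\partial$. Therefore
\begin{equation}
{\cal G}=\big[r_-+(r_+-r_-)\,\theta d\big](D^2-a),\qquad r_\pm=(-\partial^2+a^2\pm a'+t)^{-1}.
\end{equation}
Let $R_\pm(t,x)$ be the diagonal values of the kernels of $r_\pm$. Using $dD^2d=-k_-D^2$, we get
\begin{equation}
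{\cal G}|=R_-,\qquad (d\,{\cal G})|=({\cal G}\,d)|=k_-\,\theta\,(R_--R_+).
\end{equation}
The angular average of $k_-/(l_--k_-)$ is $-1$ for $|k|>|l|$ and zero otherwise. Thus $\alpha=\tilde\alpha=\lambda\theta\int_t^\infty dt_1(R_--R_+)$, and $V=s+\{d,\alpha\}$ has the assumed form. The planar equations reduce to
\begin{equation}\label{gap}
a(t,x)=s(x)+\lambda\int_t^\infty dt_1\,(R_--R_+),\qquad j(x)=2\lambda\int_0^\infty dt\,R_- .
\end{equation}
For constant $s$ the solution is $a=s$, with $R_\pm=R_0\equiv\frac12(t+s^2)^{-1/2}$ and $j=-2\lambda|s|$.

On the diagonal, the identity $(\partial+a)r_-=r_+(\partial+a)$ gives $(R_++R_-)'=2a(R_+-R_-)$. With it, Eq.~(\ref{gap}) closes on $U=a^2-a'$ and $R=R_-$:
\begin{equation}\label{flow}
\partial_tU=2\lambda R',\qquad R'''=4(U+t)R'+2U'R .
\end{equation}
The second equation is the standard one for the diagonal resolvent of $-\partial^2+U$~\cite{GD}. The values of $U$ at the two ends of the flow satisfy
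\begin{equation}\label{ends}
U|_{t=\infty}=s^2-s',\qquad j'=U|_{t=\infty}-U|_{t=0}.
\end{equation}

\subsection{Two-point function}

Add to $s$ an infinitesimal probe $e^{zx}$, with $z=ip$. Write the responses of $U$ and $R$ as $e^{zx}f(t,x)$ and $e^{zx}g(t,x)$, and set $\hat\partial=z+\partial$. Equations~(\ref{flow}) become
\begin{equation}\label{lin}
\partial_tf=2\lambda\,\hat\partial g,\qquad
\big[\hat\partial^3-4(U+t)\hat\partial-2U'\big]g=(4R'+2R\,\hat\partial)f .
\end{equation}
The response of $j$ is $e^{zx}(F-1)$, so Eq.~(\ref{ends}) gives
\begin{equation}\label{linends}
f|_{t=\infty}=2s-z,\qquad \hat\partial(F-1)=f|_{t=\infty}-f|_{t=0}.
\end{equation}
If gradients of the background are dropped, then $\partial_tf=-4\lambda zRf/(p^2+4U+4t)$, and
\begin{equation}\label{E}
F-1=\Big(1-\frac{2s}{z}\Big)(E-1),\qquad
\ln E\equiv\ln\frac{f|_{t=0}}{f|_{t=\infty}}=4\lambda z\int_0^\infty\frac{R\,dt}{p^2+4U+4t}.
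\end{equation}
For constant $s$ this is exact. It gives $\ln E=2i\lambda\arctan(p/2|s|)$, which proves Eq.~(\ref{Fexact}).

The constant case sums the same ladders as the scattering calculation of~\cite{Inbasekar}. As a check of signs and normalization, the denominator of the massless amplitude, Eq.~(I.14) of that paper, equals $-\frac12(\omega-1)^2|q-v|^2$.

\subsection{Operator product expansion}

Now take a smooth positive background $s(x)$ that is constant near the point of observation and arbitrary elsewhere. The large-$t$ expansion of the resolvent is local. Iterating Eq.~(\ref{gap}), it follows that near this point $U-s^2$ and $R-R_0$ decrease faster than any power of $t$. Terms containing these differences, or their derivatives, can thus be expanded in $1/p$ under the $t$ integral. By Eq.~(\ref{gap}), $2\lambda\int_0^\infty(R-R_0)\,dt=j+2\lambda|s|$. Equation~(\ref{E}) then gives
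\begin{equation}\label{EOPE}
\ln E=2i\lambda\arctan\frac{p}{2|s|}-\frac{2(j+2\lambda|s|)}{z}+{\cal O}(p^{-3})=i\pi\lambda-\frac{2j}{z}+{\cal O}(p^{-3}).
\end{equation}

It remains to restore the gradients. They also decrease rapidly with $t$, so we may expand Eq.~(\ref{lin}) in $1/z$ at fixed $t$. Since $f'/f={\cal O}(1/z)$, we find $\hat\partial g=[2R/z+{\cal O}(z^{-3})]f$, the two terms in $R'/z^2$ cancelling. Gradients therefore leave Eq.~(\ref{EOPE}) unchanged. Inverting $\hat\partial$ in Eq.~(\ref{linends}) adds to $F$ only a multiple of $j'/z^2$, which is a derivative term.

Finally, $j$ and $j'$ can be varied independently, at fixed local $s$, by changing $s$ elsewhere. Indeed, the response to such a change is the Fourier transform of Eq.~(\ref{Fexact}), which has a branch cut and so is not a single exponential in $x$. The coefficients of $s^2$, $sj$, $j^2$ and $j'$ are thus separately determined, and this establishes Eq.~(\ref{FOPE}).

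\end{document}
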